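\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\height}{height}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Domain Representations of Optimal Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{domain theory, dimension, dyadic subbase, stably compact space, spectral space}

\begin{abstract}
We show that the small inductive dimension of a second-countable stably
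compact space $X$ is the least height of the set $L(D)$ of limit elements of
a bifinite domain $D$ such that $X$ is a retract of $L(D)$. It is also the
least Krull dimension of a spectral space containing $X$. The embedding
theorem holds in a class which contains all separable metrizable spaces as
well, and so do the decomposition, sum and product theorems of dimension
theory. It fails for locally compact sober spaces and for Hausdorff spaces.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a space can be measured by repeatedly taking boundaries of
small open sets, which gives the small inductive dimension $\ind$. It can also
be measured by the length of chains, which gives the height of a poset and the
Krull dimension of a spectral space. Domain representations bring the two
together. Tsuiki \cite{Tsuiki04} proved that $\ind L(D)=\height L(D)$ for the
set $L(D)$ of limit elements of a domain with property M. Thus $\ind X$ is a
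lower bound for the height of every such set in which a space $X$ is
represented, and one wants to know when the bound is attained.

It is attained for separable metrizable spaces. Such a space of dimension $n$
can be coded by sequences over $\{0,1,\bot\}$ with at most $n$ bottoms
\cite{Tsuiki01}, and the coding can be taken to come from a proper dyadic
subbase \cite{OTY}. From this subbase, Tsuiki and Tsukamoto \cite{TT}
constructed a domain $D$ such that, for compact $X$, the set $L(D)$ has height
$n$ and retracts onto $X$. The lattice-theoretic form of the question concerns
the graduated dimension of Isbell \cite{Isbell} (see also \cite{Sancho}), which
is the least Krull dimension of a spectral space containing $X$. It is known
to agree with $\ind$ on separable metrizable spaces and on spectral spaces.

In the first of these classes the specialization order is trivial, and in the
second it accounts for the whole dimension. Spaces of partial or set-valued
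data have both an order and a continuous part. The natural class here is that
of the stably compact spaces, which are exactly the retracts of spectral spaces
\cite{Johnstone}. The boundary of an open set then contains points lying far
below that set, and the classical arguments, which rest on normality, do not
apply directly.

In this paper, we show that the bound is attained for a class of spaces which
we call balanced (Definition~\ref{d:balanced}). It contains all
second-countable stably compact spaces and all separable metrizable spaces.
For a balanced space $X$, each of the following is equivalent to $\ind X\le n$
(Theorem~\ref{t:main}).
(1) $X$ splits into $n+1$ layers which are zero-dimensional in the patch
topology, so that larger points lie in higher layers.
(2) $X$ is approximated by finite posets of height at most $n$.
(3) $X$ embeds in a spectral space of Krull dimension at most $n$.
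(4) $X$ has a retract representation in $L(D)$ for a bifinite domain $D$ with
$\height L(D)\le n$. If $X$ is stably compact, the retraction is defined on
all of $L(D)$.

Condition (1) generalizes both Urysohn's decomposition theorem and Mirsky's
theorem on antichains \cite{Mirsky}. We also obtain the sum and product
theorems and the invariance of dimension under de Groot duality. For stably
compact spaces we characterize the dimension by the redundancy of a
representation, estimate it through spaces of chains, and show that the
construction is effective. Three examples mark the limits of the theorem. One
of them is a countable Hausdorff space of dimension one with no representation
of finite height.

The use of Baire category to obtain general position goes back to Hurewicz
(see \cite{Engelking}), and Tsukamoto \cite{Tsukamoto} applied it to dyadic
subbases given by level sets of functions. Our main step is a general position
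lemma for whole chains, with monotone perturbations (Lemma~\ref{l:cross}).
Kat\v{e}tov \cite{Katetov} gave a different common extension of covering
dimension and height, defined through partitions. The invariant $\ind$ is used
for non-Hausdorff spaces in \cite{MSS}.

We study layerings in the next section, and construct ordered dyadic subbases
in Section~3. We derive domain representations from them in Section~4, and
prove the main theorem and its consequences in Section~5. The counterexamples
are in Section~6.

\medbreak
\noindent{\bf Preliminaries and Notations:}

{\bf Sequences:}
We write $\two=\{0,1\}$ and $\I=[0,1]$. The space $\T=\{0,1,\bot\}$ has the
topology generated by $\{0\}$ and $\{1\}$. For a finite or infinite sequence
$p$, its length is $|p|$, and $p|_m$ is its prefix of length $\min(m,|p|)$.
A \emph{tree} is a nonempty prefix-closed set $\Theta\subseteq\two^*$, and
$[\Theta]\subseteq\two^\omega$ is its set of infinite paths.

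\medbreak
{\bf Topology:}
All spaces are $T_0$, and $\le$ is the specialization order. Open sets are
therefore upper sets. We write $\up A$ and $\dn A$ for the upper and the lower
set generated by $A$. The \emph{height} of a poset is the supremum of the
lengths $k$ of chains $x_0<\dots<x_k$, and $\height\emptyset=-1$. A finite
poset carries the topology of upper sets.

A space is \emph{stably compact} if it is compact, locally compact and sober,
and the intersection of two compact upper sets is compact. It is
\emph{spectral} if, in addition, the compact open sets form a base; its height
is then its Krull dimension. The \emph{patch topology} of a stably compact
space $Y$ is generated by the open sets and the complements of the compact
upper sets. We write $\overline A$ for the patch closure of $A$ and $\cl A$ for
its closure in the original topology. We use the following facts from
\cite[Section VI-6]{GHKLMS}. The patch topology is compact Hausdorff, and it is
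metrizable if and only if $Y$ is second-countable. The order is patch-closed,
so $\up A$ and $\dn A$ are patch-closed whenever $A$ is. The open sets are the
patch-open upper sets, so $\cl A=\dn\overline A$. Every compact Hausdorff
space with a closed partial order arises in this way. In particular, a
patch-closed subspace of $Y$ is stably compact, and it is spectral if $Y$ is.

\medbreak
{\bf Dimension:}
For a closed set $F$ and an open set $V$, let
$\partial_VF=\cl(V\cap F)\setminus V$. This is the boundary of $V\cap F$ in
$F$. We put $\ind\emptyset=-1$, and $\ind X\le n$ if $X$ has a base of sets $V$
with $\ind\partial_VX\le n-1$. No separation axiom is assumed. An induction
shows that $\ind A\le\ind X$ for every subspace $A$. \emph{Zero-dimensional}
means $\ind\le0$, and $\dim A$ denotes $\ind$ of $A$ in the patch topology.
We use three classical theorems on a separable metrizable space
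\cite[Chapter 1]{Engelking}.
\begin{itemize}
\item[(D1)] It is zero-dimensional if it is a countable union of closed
zero-dimensional sets.
\item[(D2)] If $K\subseteq U$ with $K$ closed and $U$ open, and $Z$ is any
zero-dimensional subset, then there is an open set $W$ with
$K\subseteq W\subseteq U$ whose boundary misses $Z$.
\item[(D3)] It has dimension at most $n$ if and only if it is the union of
$n+1$ zero-dimensional subsets.
\end{itemize}

\medbreak
{\bf Domain Theory:}
A \emph{domain} is an $\omega$-algebraic pointed dcpo $D$ with the Scott
topology. Its compact elements form $K(D)$, and $L(D)=D\setminus K(D)$.
It has \emph{property M} if $\up d\cap\up e$ is a finite union of sets $\up c$,
$c\in K(D)$, for all $d,e\in K(D)$. In that case $D$ is a spectral space.
It is \emph{bifinite} if the identity is the supremum of an increasing sequence
of continuous idempotents with finite image. Bifinite domains have property M
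\cite{AJ}. We call $K(D)$ \emph{finite-branching} if each element $d$ has
finitely many immediate successors and $\dn d$ has finite height.
A \emph{retract domain representation} of $X$ is a triple $(D,D^R,\rho)$, where
$D^R\subseteq D$ and $\rho:D^R\to X$ is a continuous map with a continuous
right inverse.

\section{Layerings and finite approximations}

\begin{defi}\label{d:balanced}
A space $X$ is \emph{balanced} if it is a subspace of a second-countable stably
compact space $Y$ in which $\up X=\dn X=X$.
\end{defi}

We fix such a $Y$ and give $X$ the induced patch topology. If $X$ is stably
compact, we take $Y=X$. A separable metrizable space is balanced, with $Y$ the
Hilbert cube in its Hausdorff topology. Countable products of balanced spaces
are balanced.

In this section we assume only that $\up X=X$ in $Y$. If $A$ is patch-closed in
$X$, then its lower set in $X$ is $X\cap\dn\overline A$, which is again
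patch-closed in $X$. Hence the open sets of $X$ are exactly its patch-open
upper sets. A closed subset $F$ of $X$ satisfies the same assumption in
$\cl_YF$. From now on, $\up$ and $\dn$ are taken in $X$ unless we say
otherwise.

\begin{defi}
An \emph{$n$-layering} of $X$ is a function $\lambda:X\to\{0,\dots,n\}$ such
that $x<y$ implies $\lambda(x)<\lambda(y)$, and $\dim\lambda^{-1}(k)\le0$ for
every $k$.
\end{defi}

No continuity is required of $\lambda$. Only the empty space has a
$(-1)$-layering.

\begin{lem}\label{l:sep}
Let $\lambda$ be an $n$-layering of $X$, where $n\ge0$. If $K$ is a
patch-closed upper set and $U\supseteq K$ is open, then there is an open set
$V$ with $K\subseteq V\subseteq U$ such that $\lambda<n$ on $\partial_VX$.
\end{lem}
\begin{proof}
By (D2), there is a patch-open set $W$ with $K\subseteq W\subseteq U$ whose
patch boundary misses $\lambda^{-1}(n)$. The set
$V=X\setminus\dn(X\setminus W)$ is open and $K\subseteq V\subseteq W$.
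Suppose that $z\in\cl V$ and $\lambda(z)=n$. Then $z$ is maximal, so it lies in
the patch closure of $V$, and hence in $W$. By maximality again, $z\in V$.
\end{proof}

\begin{thm}\label{t:layer}
The following are equivalent.
\begin{enumerate}
\item $\ind X\le n$.
\item $X$ is a countable union of closed sets $F$ with $\ind F\le n$.
\item $X$ has an $n$-layering.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$ is trivial. $(3\Rightarrow1)$ follows by induction on $n$
from Lemma~\ref{l:sep} with $K=\up x$.

$(2\Rightarrow3)$. We define countable families $\mathcal F_k$ of closed sets
with $\ind\le k$, for $k=n,\dots,-1$. Let $\mathcal F_n$ be the given cover.
For each $F\in\mathcal F_k$, fix a countable base of $F$ whose members have
boundaries in $F$ with $\ind\le k-1$. Let $\mathcal F_{k-1}$ consist of all
these boundaries. The sets $H_k=\bigcup\mathcal F_k$ satisfy
$\emptyset=H_{-1}\subseteq\dots\subseteq H_n=X$. Put
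$\lambda(x)=\min\{k:x\in H_k\}$.

Suppose that $x<y\in F\in\mathcal F_k$. Then $x\in F$, and $x$ is on the
boundary of any basic set of $F$ which contains $y$ but not $x$. So
$x\in H_{k-1}$. This shows that $\lambda$ is strictly monotone, and that every
point of $F\setminus H_{k-1}$ is maximal in $F$.

Let $x\in F\setminus H_{k-1}$, and let $W\ni x$ be patch-open. Then
$F\setminus\dn(F\setminus W)$ is an open neighbourhood of $x$ in $F$ contained
in $W$. Thus the two topologies agree on $F\setminus H_{k-1}$. The basic sets
of $F$ have clopen traces on this set, so $\dim(F\setminus H_{k-1})\le0$.
The sets $F\setminus H_{k-1}$, $F\in\mathcal F_k$, form a countable cover of
$\lambda^{-1}(k)$ by relatively patch-closed sets, and (D1) applies.
\end{proof}

Let $\mathcal M(X)$ be the set of bounded, monotone, patch-continuous functions
$X\to\R$. It is a complete metric space under the supremum norm.

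\begin{defi}
$X$ has \emph{finite approximations of height $n$} if the following holds for
every finite set $\mathcal E\subseteq\mathcal M(X)$ and every $\eta>0$. There
are a finite poset $P$ with $\height P\le n$ and a continuous map
$\pi:X\to P$ such that
\[
\pi(x)\le\pi(y)\ \Longrightarrow\ f(x)<f(y)+\eta\qquad(f\in\mathcal E).
\]
\end{defi}

\begin{prop}\label{p:approx}
If $X$ has an $n$-layering, then it has finite approximations of height $n$.
\end{prop}
\begin{proof}
Let $K_i\subseteq U_i$ $(i<m)$ be given, with $K_i$ a patch-closed upper set
and $U_i$ open. We construct $P$ and $\pi$ such that
\begin{equation}\label{e:pairs}
x\in K_i\ \text{ and }\ \pi(x)\le\pi(y)\ \Longrightarrow\ y\in U_i .
\end{equation}
This suffices: apply it to the pairs
$\{f\ge(k+1)\eta/2\}\subseteq\{f>k\eta/2\}$ for $f\in\mathcal E$ and
$k\in\mathbb Z$, of which there are only finitely many.

We use induction on $n$, the case $n=-1$ being trivial. Choose $V_i$ between
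$K_i$ and $U_i$ by Lemma~\ref{l:sep}. The closed set
$G=\bigcup_i\partial_{V_i}X$ has an $(n-1)$-layering. Let $\pi':G\to P'$
satisfy \eqref{e:pairs} for the pairs $K_i\cap G\subseteq V_i\cap G$, with
$\height P'\le n-1$. For $p\in P'$, put
$J(p)=\{i:p\in\up\pi'(K_i\cap G)\}$. Then $J$ is monotone, and $x\in V_i$
whenever $x\in G$ and $i\in J(\pi'(x))$.

Let $P$ consist of $P'$ and one new maximal element for each subset $\tau$ of
$\{0,\dots,m-1\}$, where $p<\tau$ if and only if $J(p)\subseteq\tau$. Then
$\height P\le n$. Extend $\pi'$ by $\pi(x)=\{i:x\in V_i\}$ for $x\notin G$.
The map $\pi$ is locally constant on the open set $X\setminus G$. For $x\in G$
and $p=\pi'(x)$, the set
\[
\bigl((X\setminus G)\cup\pi'^{-1}(\up p)\bigr)\cap\bigcap_{i\in J(p)}V_i
\]
is an open neighbourhood of $x$ which $\pi$ maps into $\up p$. So $\pi$ is
continuous.

Finally, let $x\in K_i$ and $\pi(x)\le\pi(y)$. If $y\in G$, then $x\in G$, and
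$y\in V_i$ by the choice of $\pi'$. If $y\notin G$, then $\pi(y)$ equals
$\pi(x)$ or contains $J(\pi'(x))$, according as $x\notin G$ or $x\in G$.
In both cases $i\in\pi(y)$, that is, $y\in V_i$.
\end{proof}

\section{Ordered dyadic subbases}

In Sections 3 to 5, $X$ is a nonempty balanced space. Now $\up A$, as well as
$\dn A$, is patch-closed for every patch-closed $A\subseteq X$.

\begin{lem}\label{l:ury}
Let $A$ and $B$ be patch-closed subsets of $X$ such that $a\not\le b$ for all
$a\in A$ and $b\in B$. Then some $u\in\mathcal M(X)$ with values in $[-1,1]$
equals $1$ on $A$ and $-1$ on $B$.
\end{lem}
\begin{proof}
Let $K$ be a patch-closed upper set and $C$ a patch-closed lower set disjoint
from it. Take disjoint patch-open sets $W\supseteq K$ and $W'\supseteq C$. Then
$X\setminus\dn(X\setminus W)$ and $X\setminus\up(X\setminus W')$ are disjoint
patch-open sets, upper and lower respectively, which contain $K$ and $C$.
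In an ordered space with this property, any such $K$ and $C$ are separated by a
continuous monotone function into $[-1,1]$
\cite[Chapter I, Theorem 1]{Nachbin}. Apply this to $\up A$ and $\dn B$.
\end{proof}

\begin{defi}
An \emph{ordered dyadic subbase} of $X$ is a sequence $S$ of pairs
$(S_{i,0},S_{i,1})$ of disjoint patch-open subsets of $X$ with the following
properties.
\begin{enumerate}
\item $S_{i,0}$ is a lower set and $S_{i,1}$ is an upper set.
\item If $K$ is a compact upper set of $Y$ and $C$ is a closed set of $Y$
disjoint from $K$, then $K\cap X\subseteq S_{i,1}$ and
$C\cap X\subseteq S_{i,0}$ for some $i$.
\end{enumerate}
\end{defi}

The sets $S_{i,1}$ form a base of $X$, and $S$ is a dyadic subbase of the patch
topology in the sense of \cite{Tsukamoto}. For any sequence $S$ of disjoint
pairs and $e\in\two^*$, we put
\[
\bar S(e)=\bigcap_{i<|e|}(X\setminus S_{i,1-e(i)}),\qquad
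\Theta_S=\{e\in\two^*:\bar S(e)\ne\emptyset\},\qquad Z_S=[\Theta_S].
\]
In the notation of \cite{TT}, the set $Z_S$ is $\widehat D_S\cap\two^\omega$.
Its elements are maximal there. We instead order $Z_S$ coordinatewise, with
$0<1$, and look for an $S$ such that $Z_S$ has small height.

\begin{lem}\label{l:cross}
Suppose that $X$ has finite approximations of height $n$. Let
$f_0,\dots,f_n\in\mathcal M(X)$ and $0<\eta\le1$. Then there are
$g_l,v_l,w_l\in\mathcal M(X)$ $(l\le n)$ with $\|g_l-f_l\|\le2\eta$ such that
no points $x_0,\dots,x_{n+1}\in X$ satisfy the following for every $l\le n$.
\begin{enumerate}
\item[(a)] $g_l(x_l)\le\eta/2$ and $g_l(x_{l+1})\ge-\eta/2$.
\item[(b)] For $u\in\{v_l,w_l\}$, if $u(x_l)=1$ then $u(x_{l+1})\ge-1/2$.
\end{enumerate}
\end{lem}

Condition (b) holds whenever $x_l\le x_{l+1}$. It is a finite substitute for
this inequality.

\begin{proof}
Take $\pi:X\to P$ for $\{f_0,\dots,f_n\}$ and $\eta$. Let $G_l$ be the set of
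those $x$ for which the lower set of $\pi(x)$ in $P$ has height at most $l$.
These sets are closed, $G_{-1}=\emptyset$ and $G_n=X$. We construct the
functions by recursion, together with $w_{n+1}$, so that $w_l=-1$ on $G_{l-1}$.
Let $w_0$ be the constant $1$.

Given $w_l$, put $C=\{w_l\ge-1/2\}$ and $B=C\cap G_l$. The set $B$ is
patch-closed and misses $G_{l-1}$, so $\pi(B)$ is an antichain. Hence the
finitely many fibres of $\pi|_B$ are clopen in $B$, and comparable points of
$B$ lie in the same fibre. Let $B^+$ be the union of the fibres on which $f_l$
takes some nonnegative value, and let $B^-=B\setminus B^+$. Then $f_l>-\eta$ on
$B^+$ and $f_l<0$ on $B^-$. We apply Lemma~\ref{l:ury} three times.

First, take $u$ equal to $1$ on $B^+$ and to $-1$ on $B^-$, and put
$g_l=f_l+2\eta u$. Then $g_l>\eta$ on $B^+$ and $g_l<-\eta$ on $B^-$.

Second, put $A_l=C\cap\{g_l\le\eta/2\}$. If $x\in A_l$ and $x\le y\in B^+$,
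then $x\in C\cap G_l=B$, hence $x\in B^+$, which contradicts
$g_l(x)\le\eta/2$. So there is $v_l$ equal to $1$ on $A_l$ and to $-1$ on
$B^+$.

Third, put $A'_l=C\cap\{v_l\ge-1/2\}\cap\{g_l\ge-\eta/2\}$. This subset of $C$
misses $B^+$ and $B^-$, so it misses the lower set $G_l$. So there is $w_{l+1}$
equal to $1$ on $A'_l$ and to $-1$ on $G_l$.

Now suppose that $x_0,\dots,x_{n+1}$ satisfy (a) and (b). If $w_l(x_l)=1$, then
$x_l\in A_l$, and so $v_l(x_l)=1$. By (a) and (b) we get $x_{l+1}\in A'_l$, and
so $w_{l+1}(x_{l+1})=1$. By induction $w_{n+1}(x_{n+1})=1$. But $w_{n+1}=-1$ on
$G_n=X$.
\end{proof}

For $f=(f_i)\in\mathcal M(X)^\N$, define $S^f$ by $S^f_{i,0}=\{f_i<0\}$ and
$S^f_{i,1}=\{f_i>0\}$. The product $\mathcal M(X)^\N$ is completely metrizable.

\begin{thm}\label{t:generic}
If $X$ has finite approximations of height $n$, then for comeagre many
$f\in\mathcal M(X)^\N$ the sequence $S=S^f$ is an ordered dyadic subbase with
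$\height Z_S\le n$.
\end{thm}
\begin{proof}
The space $\mathcal M(Y)$ is separable. For each $u$ in a countable dense
subset of it, the set of $f$ with $\|f_i-u|_X\|<1/2$ for some $i$ is open and
dense. If $f$ lies in all these sets, then $S^f$ is an ordered dyadic subbase,
by Lemma~\ref{l:ury} applied to $Y$.

If $p_0<\dots<p_{n+1}$ is a chain in $Z_{S^f}$, then there are indices
$i_0,\dots,i_n$, necessarily distinct, with
\begin{equation}\label{e:witness}
p_l(i_l)=0\quad\text{and}\quad p_{l+1}(i_l)=1\qquad(l\le n).
\end{equation}
Fix distinct $i_0,\dots,i_n$. It suffices to show that the set of $f$ for which
no chain in $Z_{S^f}$ satisfies \eqref{e:witness} has dense interior.

Let $f$, $0<\eta\le1$ and $N>\max_l i_l$ be given. Apply Lemma~\ref{l:cross} to
$f_{i_0},\dots,f_{i_n}$. Define $\hat f$ by replacing each $f_{i_l}$ with
$g_l$, and by putting the functions $v_l,w_l$ in $2n+2$ coordinates beyond $N$.
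For small $\eta$ and large $N$, the sequence $\hat f$ is as close to $f$ as we
wish. Let $m$ exceed all the coordinates used, and let $f'$ be any sequence
with $\|f'_i-\hat f_i\|<\eta/2$ for $i<m$.

Suppose that a chain in $Z_{S^{f'}}$ satisfies \eqref{e:witness}. Choose
$x_l\in\bar S^{f'}(p_l|_m)$. For $i<m$, we have $f'_i(x_l)\le0$ if $p_l(i)=0$,
and $f'_i(x_l)\ge0$ if $p_l(i)=1$. So \eqref{e:witness} gives (a). If $i<m$ and
$\hat f_i(x_l)=1$, then $f'_i(x_l)>0$, so $p_l(i)=1$. Then $p_{l+1}(i)=1$, and
so $\hat f_i(x_{l+1})\ge-1/2$. This gives (b), and contradicts
Lemma~\ref{l:cross}.
\end{proof}

\section{Domain representations derived from ordered dyadic subbases}

\begin{defi}
For a tree $\Theta$, let $D_\Theta=\Theta\cup[\Theta]$, where $s\le t$ if and
only if $|s|\le|t|$ and $s(i)\le t(i)$ for all $i<|s|$.
\end{defi}

\begin{prop}\label{p:domain}
$D_\Theta$ is a bifinite domain, and $K(D_\Theta)=\Theta$ is finite-branching.
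The space $L(D_\Theta)=[\Theta]$ is spectral. Its open sets are the upper sets
which are open in the Cantor topology.
\end{prop}
\begin{proof}
The empty word is the least element. For a directed set $A$, let $u$ be the
sequence of length $\sup_{a\in A}|a|$ whose entries are the coordinatewise
maxima. For every finite $m\le|u|$, some $a\in A$ has $a|_m=u|_m$. Hence
$u\in D_\Theta$, it is the supremum of $A$, and every finite word below $u$ is
below a member of $A$. So finite words are compact. An infinite path is the
supremum of its prefixes, and is therefore not compact. The maps
$t\mapsto t|_m$ are continuous idempotents with finite image which increase to
the identity, so $D_\Theta$ is a bifinite domain. A word $s$ has finitely many
elements below it, and its immediate successors have length at most $|s|+1$.

The topology induced on $[\Theta]$ is generated by the sets $\{p:p(i)=1\}$.
So $[\Theta]$ is a subspace of the countable power of the Sierpi\'nski space.
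That power is spectral and its patch topology is the Cantor topology, in which
$[\Theta]$ is closed.
\end{proof}

\begin{prop}\label{p:retract}
Let $S$ be an ordered dyadic subbase of $X$, and let $D=D_\Theta$ for a tree
$\Theta$ with $[\Theta]=Z_S$. Then $X$ has a retract domain representation
$(D,D^R,\rho)$ in which $D^R$ is both an upper and a lower subset of $L(D)$.
If $X$ is stably compact, then $D^R=L(D)$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the set of pairs $(p,y)\in Z_S\times Y$ such that $y$ lies in
the patch closure in $Y$ of $\bar S(p|_m)$ for every $m$. It is closed in the
product of the Cantor and patch topologies. By compactness, every $p\in Z_S$
occurs in some pair.

Suppose that $(p,y),(q,y')\in\Gamma$ and $y\not\le y'$. By Lemma~\ref{l:ury}
for $Y$, the points $y$ and $y'$ have disjoint patch neighbourhoods $K$ and
$C$, where $K$ is a compact upper set and $C$ is closed. Choose $i$ with
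$K\cap X\subseteq S_{i,1}$ and $C\cap X\subseteq S_{i,0}$. Since
$\bar S(p|_{i+1})$ meets $K$, we have $p(i)=1$. In the same way $q(i)=0$, so
$p\not\le q$.

Thus $\Gamma$ is the graph of a monotone map $\rho:Z_S\to Y$. Its graph is
closed, so it is continuous from the Cantor topology to the patch topology.
By Proposition~\ref{p:domain}, $\rho:L(D)\to Y$ is continuous. Put
$D^R=\rho^{-1}(X)$. This is an upper and a lower set because $X$ is, and it is
$L(D)$ if $X=Y$.

Define $\sigma(x)(i)=1$ if $x\in S_{i,1}$, and $\sigma(x)(i)=0$ otherwise.
Then $x\in\bar S(\sigma(x)|_m)$ for all $m$. So $\sigma(x)\in Z_S$ and
$\rho(\sigma(x))=x$. The map $\sigma$ is continuous because each $S_{i,1}$ is
open in $X$.
\end{proof}

Unlike in the Hausdorff case, bounded completeness cannot be required here.
If $D$ is bounded complete and $D^R$ is an upper set of $D$, then
$\rho(\sigma(x)\sqcup\sigma(y))$ is the least upper bound of any bounded pair
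$x,y\in X$. Such bounds need not exist even in a finite poset.

\section{Height of $L(D)$ and the dimension of $X$}

We first recall the lower bound, which is known \cite{Isbell,Tsuiki04}, in a
form that we also need in Section~6. By an \emph{ambient space} we mean a space
$Z$ which is either spectral, or equal to $L(D)$ for a domain $D$ with
property M. We put $Z^*=Z$ or $Z^*=D$ accordingly. The traces on $Z$ of the
compact open sets of $Z^*$ are called \emph{basic}. They form a base which is
closed under finite unions.

\begin{lem}\label{l:lower}
Let $F$ be a closed subset of an ambient space $Z$ with $\height F\le n$, where
$n\ge0$. Then $\height\partial_QF\le n-1$ for every basic set $Q$.
Consequently $\ind F\le n$.
\end{lem}
\begin{proof}
Write $F=F^*\cap Z$ and $Q=Q^*\cap Z$, with $F^*$ closed and $Q^*$ compact open
in $Z^*$. Let $x\in\partial_QF$. Then $x\le y$ for some $y$ in the patch
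closure of $Q\cap F$ in $Z^*$, and $y\in Q^*\cap F^*$. If $y\notin Z$, then $y$
is a compact element of $D$, so its upper set is open and meets $Q\cap F$.
In either case $x$ is below a point of $Q\cap F$, and strictly so because
$x\notin Q$. This proves the first claim. The second follows by induction.
\end{proof}

\begin{thm}\label{t:main}
For a nonempty balanced space $X$ and $n\in\N$, the following are equivalent.
\begin{enumerate}
\item $\ind X\le n$.
\item $X$ has an $n$-layering.
\item $X$ has finite approximations of height $n$.
\item $X$ has an ordered dyadic subbase $S$ with $\height Z_S\le n$.
\item $X$ has a retract domain representation $(D,D^R,\rho)$ such that $D$ is
bifinite, $K(D)$ is finite-branching, $L(D)$ is a spectral space of height at
most $n$, and $D^R$ is an upper and a lower subset of $L(D)$.
\item $X$ embeds in a spectral space of Krull dimension at most $n$.
\item $X$ embeds in $L(D)$ for a domain $D$ with property M and
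$\height L(D)\le n$.
\end{enumerate}
If $X$ is stably compact, one can take $D^R=L(D)$ in $(5)$.
\end{thm}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$
are Theorem~\ref{t:layer}, Proposition~\ref{p:approx},
Theorem~\ref{t:generic}, and Propositions~\ref{p:domain} and~\ref{p:retract}.
A continuous right inverse of $\rho$ is an embedding, so (5) implies (6) and
(7). Each of these implies (1) by Lemma~\ref{l:lower}.
\end{proof}

Let $X^{\mathrm{op}}$ be the set $X$ with the patch-open lower sets as its
topology. It is balanced, and it is the de Groot dual of $X$ when $X$ is stably
compact.

\begin{cor}
Let $X$ and $X'$ be nonempty balanced spaces.
\begin{enumerate}
\item $\ind(X\times X')\le\ind X+\ind X'$.
\item $\ind X^{\mathrm{op}}=\ind X$.
\item $\max(h,d)\le\ind X\le(h+1)(d+1)-1$, where $h=\height X$ and $d=\dim X$.
\item If $X$ is stably compact, then $H^q(X,\mathcal A)=0$ for every abelian
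sheaf $\mathcal A$ and every $q>\ind X$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) A product of two spectral spaces is spectral, and heights add.

(2) If $\lambda$ is an $n$-layering of $X$, then $n-\lambda$ is one of
$X^{\mathrm{op}}$.

(3) An $n$-layering gives $h\le n$, and $d\le n$ by (D3). Conversely, let $h$
and $d$ be finite. By (D3), some $\kappa:X\to\{0,\dots,d\}$ has fibres with
$\dim\le0$. Then $x\mapsto(d+1)\height(\dn x)+\kappa(x)$ is a layering.

(4) Since $\rho$ has a continuous right inverse, $H^q(X,\mathcal A)$ is a
direct summand of $H^q(L(D),\rho^{-1}\mathcal A)$. Sheaf cohomology of a
spectral space vanishes above its Krull dimension \cite{Scheiderer}.
\end{proof}

In the rest of this section, $X$ is stably compact. Then $\mathcal M(X)$ is
separable. We fix a metric $d$ for the patch topology.

\begin{lem}\label{l:zeros}
If $\ind X\le n$, then comeagre many $f\in\mathcal M(X)^\N$ have the following
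properties.
\begin{enumerate}
\item There are no distinct $i_0,\dots,i_n$ and points
$x_0\le\dots\le x_{n+1}$ with $f_{i_l}(x_l)\le0\le f_{i_l}(x_{l+1})$ for all
$l\le n$.
\item Every tail of $f$ is dense in $\mathcal M(X)$.
\item Every $f_i$ is strictly monotone.
\end{enumerate}
For such $f$ and every chain $y_0<\dots<y_k$, there are at most $n-k$ pairs
$(i,j)$ with $f_i(y_j)=0$.
\end{lem}
\begin{proof}
For fixed indices, condition (1) is open by compactness and dense by
Lemma~\ref{l:cross}. Condition (2) is a countable intersection of dense open
conditions. For $\varepsilon>0$, the requirement that $f_i(x)<f_i(y)$ whenever
$x\le y$ and $d(x,y)\ge\varepsilon$ is open by compactness. It is dense, since
we may add to $f_i$ a small multiple of a strictly monotone function. A
uniformly convergent combination of a dense sequence in $\mathcal M(X)$, with
positive coefficients, is such a function. This gives (3).

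By (3), different pairs $(i,j)$ with $f_i(y_j)=0$ have different $i$. Each pair
gives a step as in (1) from $y_j$ to itself. By (2) and Lemma~\ref{l:ury},
infinitely many indices give a step from $y_j$ to $y_{j+1}$. By (1), the total
number of steps is at most $n$.
\end{proof}

For a trivial order, the next theorem is Hurewicz's characterization of
dimension by $(n+1)$-to-one maps (see \cite{Engelking}).

\begin{thm}
$\ind X\le n$ if and only if there are a closed subset $C$ of the Cantor space
and a patch-continuous surjection $\delta:C\to X$ such that
$|\delta^{-1}(A)|\le n+1$ for every chain $A\subseteq X$.
\end{thm}
\begin{proof}
Suppose that $\ind X\le n$, and take $f$ from Lemma~\ref{l:zeros}. Choose
distinct indices $i(e)$, $e\in\two^*$, with $\|f_{i(e)}-f_{|e|}\|<1$. Call
$p\in\two^\omega$ a name of $x$ if $(2p(m)-1)f_{i(p|_m)}(x)\ge0$ for all $m$.
This relation is closed. If $x\not\le y$, then $f_m(x)>1$ and $f_m(y)<-1$ for
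some $m$, so $x$ and $y$ have no common name. Hence the names form a closed set
$C$ and define a patch-continuous surjection $\delta$. The tree of names of $x$
branches at $e$ only if $f_{i(e)}(x)=0$. So $x$ has at most
$1+|\{i:f_i(x)=0\}|$ names, and a chain of $k+1$ points has at most
$(k+1)+(n-k)$ names.

Conversely, let $\delta$ be given. Let $\lambda(x)+1$ be the largest value of
$|\delta^{-1}(A)|$ for a chain $A$ with top $x$. Then
$\lambda:X\to\{0,\dots,n\}$ is strictly monotone. Fix $s\le n$. For disjoint
clopen sets $C_0,\dots,C_s\subseteq C$, let $E$ be the set of points
$\delta(p_0)$ such that $\delta(p_0)\ge\dots\ge\delta(p_s)$ for some
$p_j\in C_j$. These countably many patch-compact sets cover $\lambda^{-1}(s)$.
If $x\in E\cap\lambda^{-1}(s)$, then every preimage of $x$ is among
$p_0,\dots,p_s$, so $x$ has exactly one preimage in $C_0$. As $\delta|_{C_0}$
is a closed map for the patch topology, $E\cap\lambda^{-1}(s)$ with that
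topology is homeomorphic to a subset of $C_0$. By (D1), $\lambda$ is a
layering.
\end{proof}

The following estimate, an ordered form of Szpilrajn's inequality
\cite{Szpilrajn}, often determines the dimension. Let
$\Delta_k\subseteq X^{k+1}$ be the set of chains $x_0<\dots<x_k$, with the
maximum metric, and let $\dim_H$ denote Hausdorff dimension.

\begin{prop}\label{p:chains}
With $k$ ranging over the numbers for which $\Delta_k\ne\emptyset$,
\[
\sup_k\,(k+\dim\Delta_k)\ \le\ \ind X\ \le\
\sup_k\,(k+\lfloor\dim_H\Delta_k\rfloor).
\]
\end{prop}
\begin{proof}
Let $\ind X\le n$ and take $f$ from Lemma~\ref{l:zeros}. The signs of the
numbers $f_i(x_j)$ embed the metric space $\Delta_k$ in the set of sequences in
$\T^\omega$ with at most $n-k$ bottoms. This set is patch-closed, hence
spectral, and it has height $n-k$. Lemma~\ref{l:lower} gives the first
inequality.

Now suppose that the right-hand side is a finite number $n$. List the pairs
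$(c_i,J_i)$ consisting of a point of a countable patch-dense set and a bounded
rational open interval in $(0,\infty)$, each pair infinitely often. Choose
$r_i\in J_i$ independently and uniformly at random, and let $\Sigma_i$ be the
sphere with centre $c_i$ and radius $r_i$. A Lipschitz image of $\Delta_k$ in
$\R^{n+1-k}$ is a null set. Apply this to the maps whose coordinates have the
form $d(x_j,c_i)$ with distinct $i$. It follows that, almost surely, no chain
in $\Delta_k$ meets more than $n-k$ of the spheres. Fix such radii.

Define the weight of a chain in $\Delta_k$ as $k$ plus the number of indices
$i$ for which it meets $\Sigma_i$. Let $\lambda(x)\le n$ be the largest weight
of a chain with top $x$. Then $\lambda$ is strictly monotone. Fix $s\le n$.
For $k+|I|=s$ with $I\subseteq\N$, and rational $\varepsilon>0$, let $E$ be the
set of tops of those chains in $\Delta_k$ which meet every $\Sigma_i$,
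$i\in I$, and whose consecutive points have distance at least $\varepsilon$.
These countably many patch-compact sets cover $\lambda^{-1}(s)$. The set
$E\cap\lambda^{-1}(s)$ misses $\Sigma_i$ for all $i\notin I$. The corresponding
balls form a base, so $\dim(E\cap\lambda^{-1}(s))\le0$. By (D1), $\lambda$ is
an $n$-layering.
\end{proof}

In particular, both inequalities are equalities when the patch space and the
order are semialgebraic.

\begin{exa}
Let $X$ be the space of nonempty subsets of $\I^r$ with at most $m$ points,
with the upper Vietoris topology $(m,r\ge1)$. Its order is reverse inclusion,
and its patch topology is given by the Hausdorff metric. Each $\Delta_k$ is
covered by finitely many Lipschitz images of $\I^{rm}$, and it is empty for
$k\ge m$. The space $\Delta_{m-1}$ contains a copy of $\I^{rm}$. So
$\ind X=rm+m-1$, and this is the least height of a set $L(D)$, with $D$ of
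property M, which retracts onto $X$.
\end{exa}

Finally, the optimal height is attained effectively, without any effectiveness
assumption on the inequality $\ind X\le n$.

\begin{thm}
Suppose that the patch space of $X$ is an effectively closed subset of
$\I^\omega$, that the order of $X$ is the coordinatewise one, and that
$\ind X\le n$. Then there are a computable sequence $f$ of monotone functions
on $\I^\omega$ and a decidable tree $\Theta$ such that $S=S^f$ is an ordered
dyadic subbase of $X$ and $L(D_\Theta)=Z_S$ has height at most $n$.
\end{thm}
\begin{proof}
The continuous monotone functions on $\I^\omega$ form a complete computable
metric space $\mathcal M'$. As a dense sequence we take the multilinear
interpolations of monotone rational arrays on finite rational grids, in
finitely many coordinates. A continuous monotone function on a closed subset of
a compact ordered space has a continuous monotone extension
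\cite[Chapter I]{Nachbin}. So the restriction map
$\mathcal M'\to\mathcal M(X)$ is onto. It is also open: if
$\|g-h|_X\|\le\eta$ and $\tilde g$ extends $g$, then so does
$\max(h-\eta,\min(\tilde g,h+\eta))$.

Hence, for fixed indices, condition (1) of Lemma~\ref{l:zeros} defines a dense
open subset of $(\mathcal M')^\N$. It states that an effectively compact set
depending on $f$ is empty, so it is computably enumerable open, uniformly in
the indices. The conditions that some $f_i$ lies in a given basic ball of
$\mathcal M'$ are also dense and uniformly computably enumerable open. In a
complete computable metric space, the intersection of such a sequence of open
sets contains a computable point \cite{Brattka}. Let $f$ be such a point.

Then $S=S^f$ is an ordered dyadic subbase. A chain of length $n+1$ in $Z_S$
would be mapped by $\rho$ to points excluded by condition (1), so
$\height Z_S\le n$. Emptiness of $\bar S(e)$ is semidecidable. So $Z_S$ is
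effectively closed, and it is the set of paths of a decidable tree.
\end{proof}

\section{Spaces which are not balanced}

All the spaces in this section are second-countable. The first example shows
that, among Hausdorff spaces, $\ind X$ gives no upper bound at all on the
height. In particular, the coding theorem of \cite{Tsuiki01} does not extend to
Hausdorff spaces, since the sequences in $\T^\omega$ with at most $n$ bottoms
form a spectral space of height $n$.

\begin{thm}
There is a countable Hausdorff space $H$ with $\ind H=1$ which embeds in no
ambient space of finite height.
\end{thm}
\begin{proof}
Fix $m\ge1$. Let $\Omega=(\N\cup\{\infty\})^m$, a power of the convergent
sequence. For $0\le l\le m$, put
\[
O_l=\{w\in\Omega:w_1,\dots,w_l<\infty\},\qquad
\Lambda_l=\{w\in O_l:w_j=\infty\text{ for }j>l\}.
\]
Then $\Lambda_{l-1}\subseteq\cl\Lambda_l\setminus O_l$. Let
$H_m=\N^{<m}\cup(\N^m\times\Omega)$. Each $\{s\}\times\Omega$ is open and has
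its usual topology. Writing $\preceq$ for the prefix order, we give a point
$t\in\N^{l-1}$ $(1\le l\le m)$ the basic neighbourhoods
\[
W(t,i)=\{t\}\cup\{(s,w):t\preceq s,\ s_l\ge i,\ w\in O_l\}\qquad(i\in\N).
\]

For $t\in\N^{\le m}$, let $C(t)$ consist of the points $t'\succeq t$ and the
points $(s,w)$ with $s\succeq t$. This set is open. It is also closed, since a
proper prefix $t'\in\N^{l-1}$ of $t$ has the neighbourhood $W(t',t_l+1)$, which
misses it. So the points of $H_m$ are separated by clopen sets, and each point
$(s,w)$ has a base of clopen neighbourhoods.

The boundary of $W(t,i)$ is contained in
$\{t':t'\succ t\}\cup\{(s,w):w\notin O_l\}$. In this set each $t'$ is isolated,
because $O_{l'}\subseteq O_l$ for $l'>l$. So the boundary is zero-dimensional,
and $\ind H_m\le1$.

Suppose that $H_m$ is a subspace of an ambient space $Z$. We choose
$s_1,\dots,s_m$ and basic sets $Q_1,\dots,Q_m$ in turn. Given
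$t=(s_1,\dots,s_{l-1})$, choose $Q_l$ with $t\in Q_l\cap H_m\subseteq W(t,0)$,
and then $s_l$ with $W(t,s_l)\subseteq Q_l$. For the resulting $s$ we have
$Q_l\cap(\{s\}\times\Omega)=\{s\}\times O_l$. Put $F_m=Z$ and
$F_{l-1}=\partial_{Q_l}F_l$. By downward induction,
$\{s\}\times\Lambda_l\subseteq F_l$. So $F_0\ne\emptyset$, and
$\height Z\ge m$ by Lemma~\ref{l:lower}.

Let $H$ be the topological sum of the spaces $H_m$. It is not
zero-dimensional, since it does not embed in the Cantor space.
\end{proof}

Section 2 used only $\up X=X$. The next example shows that the main theorem
also needs $\dn X=X$.

\begin{exa}
Enumerate the rationals in $(0,1)$ as $q_0,q_1,\dots$. Let $N_j$ consist of
$q_j$ and a sequence of rationals in $(0,1)$ converging to $q_j$ from both
sides, with diameter less than $2^{-j}$. Let $Y\subseteq\R^2$ be the compact
set consisting of $\I\times\{-1,0\}$ and the points $t_j=(q_j,2^{-j})$. Order
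it by $(x,-1)<(x,0)$ for $x\in\I$, and $(x,-1),(x,0)<t_j$ for $x\in N_j$. The
order is closed, so the open upper sets make $Y$ stably compact.

The subspace $X=Y\setminus\{(q_j,-1):j\in\N\}$ is an upper set. Let $\lambda$
be $1$ at the points $t_j$ and at the points $(x,0)$ with $x$ different from
all $q_j$, and $0$ elsewhere. By (D1), this is a $1$-layering. So $\ind X=1$ by
Theorem~\ref{t:layer}.

Suppose that $X$ is a subspace of an ambient space $Z$ of height at most $1$.
The subspace $\I\times\{0\}$ has the Euclidean topology. Take a basic set $Q$
which meets it and omits $(1,0)$. Let $(b,0)$ be the right endpoint of a
component of $Q\cap(\I\times\{0\})$. This point lies in the closed set
$\partial_QZ$, which has height $0$. So $(b,-1)\notin X$, that is, $b=q_j$ for
some $j$. Take a basic set $Q'$ with $Q'\cap X=\{t_j\}$. Then
$F=\partial_{Q'}Z$ has height $0$ and contains $N_j\times\{0\}$. Thus
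$(b,0)\in\partial_QF$, whereas $\partial_QF=\emptyset$ by Lemma~\ref{l:lower}.
\end{exa}

The last example has all the defining properties of a stably compact space
except the one on intersections of compact upper sets. The idea of two closed
sets which can be cut only at different places comes from Lokucievski\u{\i}'s
counterexample to the sum theorem (see \cite[Chapter 2]{Engelking}).

\begin{thm}
There is a compact, locally compact, sober space $X$ with $\ind X=2$ which
embeds in no ambient space of height at most $2$.
\end{thm}
\begin{proof}
\emph{A space $A$.} Split $\Q=\{q_0,q_1,\dots\}$ into dense sets $\Q_0$ and
$\Q_1$. Choose rationals $r_j>0$ with $r_j<|q_i-q_j|$ for all $i<j$. Put
\[
e_{j,k}=\{q_j-2^{-k}r_j,\ q_j+2^{-k}r_j\},\qquad
E_c=\{e_{j,k}:q_j\notin\Q_c,\ k\in\N\}\quad(c\in\two),
\]
and $E=E_0\cup E_1$. A point of $\Q_c$ lies in the convex hull of only finitely
many members of $E_c$.

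Let $A=\R\cup E\cup\{z\}$, where $z$ is a new point. For $J\subseteq\R$, put
$J^*=J\cup\{e\in E:e\cap J\ne\emptyset\}$. As a base of $A$ we take the
singletons $\{e\}$ for $e\in E$, the sets $(a,b)^*$, and the complements of
finite sets of rationals. The sets $[a,b]^*$ are compact, and so is every set
containing $z$. Thus $A$ is compact and locally compact. An irreducible closed
set is the closure of $e$ if it contains some $e\in E$. Otherwise its
intersection with $\R$ is relatively open and Hausdorff, so it is a single
dense point, or the set is $\{z\}$. Thus $A$ is sober.

The sets $A_c=\R\cup E_c\cup\{z\}$ are closed and cover $A$. Call an open set
$V$ \emph{good for $c$} if $\partial_VA_c$ is a finite subset of
$\Q\cup\{z\}$. Such subsets are closed and discrete. The sets good for $c$ form
a base of $A$, since they include the sets $\{e\}$, the basic neighbourhoods of
$z$, and the sets $(a,b)^*$ with $a,b\in\Q_c$. So $\ind A_c\le1$.

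However, $\ind A\ge2$. Suppose that $V$ is open, $0\in V\subseteq(-1,1)^*$, and
$B=\partial_VA$ is zero-dimensional, hence Hausdorff. We have $z\in B$. Every
injective sequence of reals converges to $z$, so $B\cap[-2,2]$ is finite. Every
irrational lies in each neighbourhood of $z$, so $B$ contains no irrational.
Hence $\sup(V\cap\R)$ is some $q_j$, and $V$ contains an interval
$(q_j-\varepsilon,q_j)$. For all large $k$ we get $e_{j,k}\in V$, and so
$q_j+2^{-k}r_j\in B$. This contradicts finiteness.

\emph{The space $X$.} Let
$X=(A\times\{\bot\})\cup(A_0\times\{0\})\cup(A_1\times\{1\})$. It is closed in
$A\times\T$, so it is compact, locally compact and sober. It contains a copy of
$A$, so $\ind X\ge2$.

For a finite set $F\subseteq\Q\cup\{z\}$, put
$B_{c,F}=(A_c\times\{\bot\})\cup(F\times\two)$. Then $\ind B_{c,F}\le1$.
Indeed, the points of $F\times\two$ are isolated and have one-point boundaries.
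If $V$ is good for $c$, the trace of $V\times\T$ has its boundary in
$\partial_VA_c\times\{\bot\}$.

A point $(y,c)\in X$ with $c\in\two$ has a base of neighbourhoods
$X\cap(V\times\{c\})$ with $V$ good for $c$. Their boundaries lie in sets
$B_{c,F}$. A point $(y,\bot)$ has a base of neighbourhoods
\[
W=X\cap\bigl((V_0\times\T)\cup(V_1\times\{1\})\bigr),
\]
where $y\in V_0\subseteq V_1$ and $V_c$ is good for $c$. The boundary of $W$
meets $A_c\times\{c\}$ in $\partial_{V_c}A_c\times\{c\}$. It contains no point
$(e,\bot)$ with $e\in E_0$, because the open set $\{e\}\times\{\bot,0\}$ is
contained in $W$ or disjoint from it. So the boundary lies in a set $B_{1,F}$.
Hence $\ind X=2$.

Suppose that $X$ is a subspace of an ambient space $Z$ of height at most $2$.
The set $A_c\times\{c\}$ is compact and open in $X$, so it is the trace of a
basic set $Q_c$. The closed set $\partial_{Q_0}Z\cup\partial_{Q_1}Z$ contains
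$A\times\{\bot\}$. It has height at most $1$, since a chain in it lies in
whichever of the two closed sets contains its top. Lemma~\ref{l:lower} gives
$\ind A\le1$, a contradiction.
\end{proof}

The space $A=A_0\cup A_1$ also shows that the finite sum theorem fails for
locally compact sober spaces. We do not know whether every second-countable
locally compact sober space of finite dimension embeds in a spectral space of
finite Krull dimension.

\end{document}
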